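\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[breaklinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}[2]{{}_1F_1\left(#1;\tfrac12;#2\right)}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[Two theta functions and the Ramanujan-Guinand formula]{A product of two
theta functions and the generalized Ramanujan-Guinand formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the generalization of the Ramanujan-Guinand formula
due to Dixit, Kesarwani and Moll, for the full range of its parameters. The
series of generalized modified Bessel functions $K_{z,w}(x)$ in this formula is
the Mellin transform of a product of two theta functions, and transforming one
of the two factors makes the required symmetry visible. No asymptotic
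expansion, shift of contour or Bessel transform is needed. The same point of
view gives direct proofs of their integral involving the Riemann $\Xi$-function
and of their pair of functions reciprocal in the Koshliakov kernel.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Series of Bessel functions weighted by divisor sums occur throughout analytic
number theory. A well-known example is the Ramanujan-Guinand formula
\cite[p.~253]{lnb}, \cite{guinand}, which transforms the series
$\sum_{n\geq1}\sigma_{-z}(n)n^{z/2}K_{z/2}(2\pi n\alpha)$, where
$\sigma_{-z}(n)=\sum_{d|n}d^{-z}$, under $\alpha\to1/\alpha$. Its history is
recounted in \cite{bls}, and its relation to Eisenstein series in \cite{cohen}.

Dixit, Kesarwani and Moll \cite{dkm} found an extension with one more
parameter. For $z,w\in\mathbb{C}$, $x>0$ and $c>|\re z|$, their generalized
modified Bessel function is
\begin{multline}\label{kzw}
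K_{z,w}(x):=\frac{1}{2\pi i}\int_{(c)}
\Gamma\left(\tfrac{s-z}{2}\right)\Gamma\left(\tfrac{s+z}{2}\right)\\
\times\F{\tfrac{s-z}{2}}{-\tfrac{w^2}{4}}\F{\tfrac{s+z}{2}}{-\tfrac{w^2}{4}}
2^{s-2}x^{-s}\,ds.
\end{multline}
The path of integration is the line $\re s=c$, the function ${}_1F_1$ is
Kummer's confluent hypergeometric function, and $K_{z,0}=K_z$. Write
$\Lambda(s):=\pi^{-s/2}\Gamma(s/2)\zeta(s)$, and for $\alpha>0$ put
\begin{align}\label{F}
\cF(z,w,\alpha):=\sqrt{\alpha}\,\bigg(&4e^{\frac{w^2}{4}}\sum_{n=1}^{\infty}
\sigma_{-z}(n)n^{\frac z2}K_{\frac z2,w}(2\pi n\alpha)
-\Lambda(z)\alpha^{\frac z2-1}\F{\tfrac{1-z}{2}}{-\tfrac{w^2}{4}}\nonumber\\
&-\Lambda(-z)\alpha^{-\frac z2-1}\F{\tfrac{1+z}{2}}{-\tfrac{w^2}{4}}\bigg).
\end{align}
Removable singularities in $z$, such as the one at $z=0$, are always filled in
by continuity. The main result of \cite{dkm}, which its authors call a higher
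level analogue of the theta transformation formula, is the following
\cite[Theorems 1.4 and 1.5]{dkm}.

\begin{theorem}\label{main}
Let $w\in\mathbb{C}$ and $z\in\mathbb{C}\setminus\{-1,1\}$. If $\alpha,\beta>0$
and $\alpha\beta=1$, then
\begin{equation}\label{maineqn}
\cF(z,iw,\alpha)=\cF(z,w,\beta).
\end{equation}
Equivalently, for all $z,w\in\mathbb{C}$ and $a,b>0$ with $ab=\pi^2$,
\begin{align}\label{maineqn2}
&\sum_{n=1}^{\infty}\sigma_{-z}(n)n^{\frac z2}
\left(\sqrt a\,e^{-\frac{w^2}{4}}K_{\frac z2,iw}(2na)
-\sqrt b\,e^{\frac{w^2}{4}}K_{\frac z2,w}(2nb)\right)\nonumber\\
&=\frac14\sum_{u=\pm z}\Gamma\left(\tfrac u2\right)\zeta(u)
\left\{b^{\frac{1-u}{2}}\F{\tfrac{1-u}{2}}{\tfrac{w^2}{4}}
-a^{\frac{1-u}{2}}\F{\tfrac{1-u}{2}}{-\tfrac{w^2}{4}}\right\}.
\end{align}
\end{theorem}

We know of two earlier proofs, and these are also the two recorded in the recent
paper \cite{bm}. The original one inserts $K_{z,w}$ into Guinand's summation
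formula for $\sigma_{-z}(n)$. It depends on the reciprocity in Theorem
\ref{recip} below, and on the asymptotics of $K_{z,w}(x)$ at $0$ and at $\infty$,
the latter obtained by Temme with the saddle point method.

The second proof is due to Kumar \cite{kumar}. It follows the route taken for
$w=0$ in \cite{guinand} and \cite{bls}. Kumar evaluates the cosine transform of
$x^zK_{z,w}(x)$, and combines it with the same asymptotics and Poisson summation
to generalize a formula of Watson. Summing that formula produces a double series
of confluent hypergeometric functions, whose symmetry he then verifies.

Our proof is closest to Kumar's, since it too uses Poisson summation in one of
two variables and arrives at a symmetric remainder. The difference is that both
summations are carried out under the integral sign, before anything is
evaluated. Poisson summation is then applied only to a Gaussian, and the
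remainder is symmetric at sight. The cosine transform, the Watson-type formula,
the hypergeometric double series and both asymptotic theorems drop out. All
questions of convergence are settled by the single bound \eqref{bound}. The
device of working with theta series under a Mellin integral is of course
classical. It goes back to Riemann, and is familiar from the Fourier expansion
of the Epstein zeta function (compare \cite{sc}).

Two other results accompany Theorem \ref{main} in \cite{dkm}, and we reprove
them as well. Neither is used in the proof of Theorem \ref{main}. Let
$\Xi(t):=\xi(\frac12+it)$, where $\xi(s):=\frac12s(s-1)\Lambda(s)$, and let
\begin{align*}
\rho(x,z,w,s)&:=x^{\frac12-s}\F{\tfrac{1-s-z}{2}}{-\tfrac{w^2}{4}}
\F{\tfrac{1-s+z}{2}}{-\tfrac{w^2}{4}},\\
\nabla_2(x,z,w,s)&:=\rho(x,z,w,s)+\rho(x,z,w,1-s).
\end{align*}
The first of the two results is \cite[Theorem 1.3]{dkm}.

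\begin{theorem}\label{xi}
For $w\in\mathbb{C}$, $|\re z|<1$ and $\alpha>0$,
\begin{equation*}
\frac{16}{\pi}\int_0^\infty\Xi\left(\frac{t+iz}{2}\right)
\Xi\left(\frac{t-iz}{2}\right)
\frac{\nabla_2\left(\alpha,\frac z2,w,\frac{1+it}{2}\right)dt}
{(t^2+(z+1)^2)(t^2+(z-1)^2)}=e^{-\frac{w^2}{4}}\cF(z,iw,\alpha).
\end{equation*}
\end{theorem}

The second is \cite[Theorem 1.1]{dkm}. It concerns the Koshliakov kernel
\begin{equation*}
\kappa_z(u):=\cos(\pi z)\left(\tfrac2\pi K_{2z}(4\sqrt u)-Y_{2z}(4\sqrt u)\right)
-\sin(\pi z)J_{2z}(4\sqrt u).
\end{equation*}

\begin{theorem}\label{recip}
Let $w\in\mathbb{C}$ and $|\re z|<\frac12$. If $x,\alpha,\beta>0$ and
$\alpha\beta=1$, then
\begin{align*}
e^{-\frac{w^2}{2}}K_{z,iw}(2\alpha x)
&=2\int_0^\infty\beta K_{z,w}(2\beta t)\kappa_z(xt)\,dt,\\
\beta K_{z,w}(2\beta x)
&=2\int_0^\infty e^{-\frac{w^2}{2}}K_{z,iw}(2\alpha t)\kappa_z(xt)\,dt.
\end{align*}
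\end{theorem}

Section \ref{prelim} contains the classical formulas that we need, and Section
\ref{mainsec} the proof of Theorem \ref{main}. Theorems \ref{xi} and \ref{recip}
are proved in Section \ref{othersec}, and Section \ref{cr} has two closing
remarks. No result of \cite{dkm} or \cite{kumar} is assumed anywhere.

\section{Preliminaries}\label{prelim}

For $w\in\mathbb{C}$ and $t>0$, let
\begin{equation*}
f_w(t):=e^{\frac{w^2}{8}}e^{-\pi t^2}\cos(\sqrt\pi\,wt),\qquad
\psi_w(t):=2\sum_{n=1}^\infty f_w(nt).
\end{equation*}
Both are even in $w$, so the substitution $w\to iw$ acts on them as an
involution. Implied constants below may depend on $w$. Since
$f_w(t)\ll e^{-2t^2}$,
\begin{equation}\label{bound}
\sum_{n=1}^\infty|f_w(nt)|\ll e^{-t^2}\sum_{n=1}^\infty e^{-n^2t^2}
\ll\frac{e^{-t^2}}{t}\qquad(t>0).
\end{equation}

The Gaussian integral gives
\begin{equation}\label{cos}
2\int_0^\infty f_w(t)\cos(2\pi xt)\,dt=f_{iw}(x),
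\end{equation}
and Poisson summation turns this into the general theta transformation formula
(see \cite{dixthet})
\begin{equation}\label{theta}
\psi_w(t)+e^{\frac{w^2}{8}}
=\frac1t\left(\psi_{iw}\left(\frac1t\right)+e^{-\frac{w^2}{8}}\right).
\end{equation}

Expand the cosine in $f_w$, integrate term by term, and use
$(2k)!=4^kk!(\frac12)_k$. This gives
\begin{equation}\label{melf}
\int_0^\infty f_w(t)t^{s-1}\,dt=\tfrac12e^{\frac{w^2}{8}}\pi^{-\frac s2}
\Gamma\left(\tfrac s2\right)\F{\tfrac s2}{-\tfrac{w^2}{4}}\qquad(\re s>0).
\end{equation}
Hence, with
$\Lambda_w(s):=e^{\frac{w^2}{8}}\Lambda(s)\F{\tfrac s2}{-\tfrac{w^2}{4}}$,
\begin{equation}\label{melpsi}
\int_0^\infty\psi_w(t)t^{s-1}\,dt=\Lambda_w(s)\qquad(\re s>1).
\end{equation}
The function $\Lambda(s)$ is analytic apart from simple poles at $0$ and $1$, and
$\Lambda(1-s)=\Lambda(s)$ \cite[Chapter II]{titch}. Together with Kummer's
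transformation ${}_1F_1(a;c;x)=e^x{}_1F_1(c-a;c;-x)$ \cite[(4.1.11)]{aar}, this
yields
\begin{equation}\label{fe}
\Lambda_w(1-s)=\Lambda_{iw}(s).
\end{equation}

Lastly, we use Parseval's formula for the Mellin transform. Suppose that both
functions $t^{c\pm\re(z)/2}h(t)$ lie in $L^1\cap L^2$ of $(0,\infty)$ with
respect to $dt/t$, and let $H(s)=\int_0^\infty h(t)t^{s-1}\,dt$. Then for every
$x>0$,
\begin{equation}\label{par}
\int_0^\infty h(\sqrt x\,t)\,h\left(\frac{\sqrt x}{t}\right)t^{z-1}\,dt
=\frac{1}{2\pi i}\int_{(c)}H\left(s+\tfrac z2\right)H\left(s-\tfrac z2\right)
x^{-s}\,ds,
\end{equation}
and both integrals converge absolutely. Indeed, the left side is the
multiplicative convolution of $t^{z/2}h(t)$ and $t^{-z/2}h(t)$, so \eqref{par} is
Plancherel's theorem in the variable $\log t$.

\section{A product of two theta functions and the generalized
Ramanujan-Guinand formula}\label{mainsec}

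Part \eqref{kint} of the next lemma is a rescaling of \cite[Theorem 1.7]{dkm},
and is proved in the same way.

\begin{lemma}\label{prod}
For $z,w\in\mathbb{C}$ and $x,y>0$,
\begin{align}
e^{\frac{w^2}{4}}K_{\frac z2,w}(2\pi x)
&=\int_0^\infty f_w(\sqrt x\,t)f_w\left(\frac{\sqrt x}{t}\right)t^{z-1}\,dt,
\label{kint}\\
4e^{\frac{w^2}{4}}\sum_{n=1}^\infty\sigma_{-z}(n)n^{\frac z2}
K_{\frac z2,w}(2\pi ny^2)
&=\int_0^\infty\psi_w(yt)\psi_w\left(\frac yt\right)t^{z-1}\,dt.\label{sint}
\end{align}
The series converges absolutely, and its sum is an entire function of $z$.
\end{lemma}

\begin{proof}
Take $h=f_w$ and $c>\frac12|\re z|$ in \eqref{par}. By \eqref{melf} and
\eqref{kzw}, the resulting identity is \eqref{kint}.

Now multiply out the two series on the right of \eqref{sint}. By \eqref{bound},
\begin{equation*}
\sum_{m,n\geq1}|f_w(myt)f_w(ny/t)|\ll y^{-2}e^{-y^2(t^2+t^{-2})},
\end{equation*}
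so the integral is entire in $z$ and may be computed term by term. Replacing $t$
by $t\sqrt{n/m}$ and using \eqref{kint}, we find that
\begin{equation*}
\int_0^\infty f_w(myt)f_w\left(\frac{ny}{t}\right)t^{z-1}\,dt
=m^{-z}(mn)^{\frac z2}e^{\frac{w^2}{4}}K_{\frac z2,w}(2\pi mny^2).
\end{equation*}
Collecting the terms with the same value of $mn$ gives \eqref{sint}.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{main}}]
By \eqref{sint} and $\Lambda(\pm z)=\Lambda(1\mp z)$, the definition \eqref{F}
reads
\begin{multline}\label{F1}
\cF(z,w,y^2)=y\int_0^\infty\psi_w(yt)\psi_w\left(\frac yt\right)t^{z-1}\,dt\\
-e^{-\frac{w^2}{8}}\left\{y^{z-1}\Lambda_w(1-z)+y^{-z-1}\Lambda_w(1+z)\right\}.
\end{multline}
The expression in braces is even in $z$, so its simple poles at $z=0$ cancel.
Thus $\cF$ is analytic in $z$ on $\mathbb{C}\setminus\{-1,1\}$, and it is enough
to prove \eqref{maineqn} for $\re z>1$.

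Apply \eqref{theta} to the second factor of the integrand:
\begin{equation*}
y\,\psi_w\left(\frac yt\right)
=t\,\psi_{iw}\left(\frac ty\right)+e^{-\frac{w^2}{8}}t-e^{\frac{w^2}{8}}y.
\end{equation*}
This splits the integral in \eqref{F1} into three, each absolutely convergent by
\eqref{bound}. By \eqref{melpsi}, the last two contribute
$e^{-w^2/8}y^{-z-1}\Lambda_w(1+z)$, which cancels the final term of \eqref{F1},
and $-e^{w^2/8}y^{1-z}\Lambda_w(z)$. In view of \eqref{fe}, what remains is
\begin{multline}\label{sym}
\cF(z,w,y^2)=\int_0^\infty\psi_w(yt)\,\psi_{iw}\left(\frac ty\right)t^z\,dt\\
-e^{\frac{w^2}{8}}y^{1-z}\Lambda_w(z)-e^{-\frac{w^2}{8}}y^{z-1}\Lambda_{iw}(z).
\end{multline}
The substitution $(w,y)\to(iw,1/y)$ exchanges the two theta functions in the
integral, and exchanges the last two terms. This proves \eqref{maineqn}.

Multiplying \eqref{maineqn} by $\sqrt\pi/4$ and putting $a=\pi\alpha$,
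$b=\pi\beta$ gives \eqref{maineqn2} for $z\neq\pm1$. The left side of
\eqref{maineqn2} is entire by Lemma \ref{prod}, so the identity extends to
$z=\pm1$.
\end{proof}

\section{The integral involving the Riemann $\Xi$-function and the pair
reciprocal in the Koshliakov kernel}\label{othersec}

\begin{proof}[Proof of Theorem \textup{\ref{xi}}]
Let $\phi_w(t):=\psi_w(t)-e^{-w^2/8}/t$, so that \eqref{theta} becomes
\begin{equation}\label{theta2}
t\,\phi_w(t)=\phi_{iw}(1/t).
\end{equation}
By \eqref{bound} and \eqref{theta2}, $\phi_w(t)\ll\min(1,1/t)$. The function
\begin{equation*}
\int_0^1\phi_w(t)t^{s-1}\,dt+\int_1^\infty\psi_w(t)t^{s-1}\,dt
+\frac{e^{-w^2/8}}{s-1}
\end{equation*}
is therefore analytic for $\re s>0$, $s\neq1$. It equals $\Lambda_w(s)$ for
$\re s>1$ by \eqref{melpsi}, and hence throughout. For $0<\re s<1$ this is
M\"untz's formula \cite[\S2.11]{titch},
\begin{equation}\label{muntz}
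\int_0^\infty\phi_w(t)t^{s-1}\,dt=\Lambda_w(s).
\end{equation}
Let $y=\sqrt\alpha$. From the definition of $\phi_w$,
\begin{equation*}
y\,\phi_w(yt)\phi_w\left(\frac yt\right)=y\,\psi_w(yt)\psi_w\left(\frac yt\right)
-e^{-\frac{w^2}{8}}\left\{\frac1t\psi_w\left(\frac yt\right)+t\,\phi_w(yt)\right\}.
\end{equation*}
For $-1<\re z<0$, integrate this against $t^{z-1}$. By \eqref{melpsi} and
\eqref{muntz}, the two terms in braces give those in the braces of \eqref{F1}.
Hence
\begin{equation}\label{square}
\cF(z,w,y^2)=y\int_0^\infty\phi_w(yt)\phi_w\left(\frac yt\right)t^{z-1}\,dt.
\end{equation}
The product of the two $\phi_w$ is $O_y(\min(t,1/t))$, so \eqref{square} holds
for $|\re z|<1$ by analytic continuation.

Now replace $w$ by $iw$, and use \eqref{par} with $h=\phi_{iw}$ and $c=\frac12$.
By \eqref{muntz} and \eqref{fe}, the Mellin transform of $\phi_{iw}$ is
$e^{w^2/8}\Lambda(s)\F{\tfrac{1-s}{2}}{-\tfrac{w^2}{4}}$. Therefore
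\begin{equation*}
e^{-\frac{w^2}{4}}\cF(z,iw,\alpha)=\frac{1}{2\pi i}\int_{(1/2)}
\Lambda\left(s+\tfrac z2\right)\Lambda\left(s-\tfrac z2\right)
\rho\left(\alpha,\tfrac z2,w,s\right)ds.
\end{equation*}
Put $s=\frac{1+it}{2}$. Since $\Lambda(\frac{1+iu}{2})=-8\,\Xi(\frac u2)/(1+u^2)$,
\begin{equation*}
\Lambda\left(s+\tfrac z2\right)\Lambda\left(s-\tfrac z2\right)
=\frac{64\,\Xi\left(\frac{t+iz}{2}\right)\Xi\left(\frac{t-iz}{2}\right)}
{(t^2+(z+1)^2)(t^2+(z-1)^2)}.
\end{equation*}
This is even in $t$, and combining the contributions of $t$ and $-t$ finishes the
proof.
\end{proof}

Theorem \ref{recip} rests on the classical fact that $\kappa_z$ is composed of
two cosine kernels. For such compositions in general, see Hardy \cite{hardy}. We
need the fact together with a uniform bound.

\begin{lemma}\label{kernel}
Let $2|\re z|<\delta<1$ and $P,Q>0$. Then
\begin{equation}\label{kerneleqn}
\int_0^\infty\cos(Qv)\cos\left(\frac Pv\right)v^{2z-1}\,dv
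=\frac\pi2\left(\frac PQ\right)^z\kappa_z\left(\frac{PQ}{4}\right),
\end{equation}
the integral being improper at both ends. The same integral over $[1/R,R]$ is
$O_{z,\delta}\left((1+P)Q^{-\delta}+(1+Q)P^{-\delta}\right)$, uniformly for
$R\geq1$.
\end{lemma}

\begin{proof}
For $v\geq1$, the function $\cos(P/v)v^{2z-1}$ has modulus at most
$v^{2\re z-1}$, and its derivative is $O_z((1+P)v^{2\re z-2})$. Moreover
$|\sin(Qv)/Q|\leq Q^{-\delta}v^{1-\delta}$. One integration by parts now shows
that the integral over $[1,R]$ converges as $R\to\infty$, and is
$O_{z,\delta}((1+P)Q^{-\delta})$. The substitution $v\to1/v$ deals with
$[1/R,1]$.

To evaluate the integral, put $v=e^\tau\sqrt{P/Q}$, $X=2\sqrt{PQ}$ and $\nu=2z$.
The product formula for cosines turns it into
\begin{equation*}
\left(\frac PQ\right)^z\int_0^\infty
\big(\cos(X\sinh\tau)+\cos(X\cosh\tau)\big)\cosh(\nu\tau)\,d\tau.
\end{equation*}
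For $X>0$ and $|\re\nu|<1$, the standard representations
\cite[(10.32.7), (10.9.8)]{dlmf} give
\begin{align*}
\int_0^\infty\cos(X\sinh\tau)\cosh(\nu\tau)\,d\tau
&=\cos\left(\tfrac{\pi\nu}{2}\right)K_\nu(X),\\
\int_0^\infty\cos(X\cosh\tau)\cosh(\nu\tau)\,d\tau
&=-\tfrac\pi2\left(\cos\left(\tfrac{\pi\nu}{2}\right)Y_\nu(X)
+\sin\left(\tfrac{\pi\nu}{2}\right)J_\nu(X)\right).
\end{align*}
Their sum is $\frac\pi2\kappa_z(PQ/4)$.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{recip}}]
Let $k_w(t):=e^{w^2/4}K_{z,w}(2\pi t)$. By \eqref{kint},
$k_w(t)=\int_0^\infty f_w(\sqrt t\,r)f_w(\sqrt t/r)r^{2z-1}\,dr$. The change of
variables $p=\sqrt t\,r$, $q=\sqrt t/r$ has $dt\,dr/r=dp\,dq$, so
\begin{equation*}
2\pi\int_0^\infty k_w(t)\kappa_z(\pi^2xt)\,dt
=2\pi\int_0^\infty\!\!\int_0^\infty f_w(p)f_w(q)
\left(\frac pq\right)^z\kappa_z(\pi^2xpq)\,dp\,dq.
\end{equation*}
Insert \eqref{kerneleqn} with $P=2\pi\sqrt x\,p$ and $Q=2\pi\sqrt x\,q$. The
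bound in Lemma \ref{kernel} is integrable against $|f_w(p)f_w(q)|$, because
$\delta<1$. Hence the double integral converges absolutely, which justifies the
change of variables. By dominated convergence and Fubini's theorem, the right
side equals
\begin{multline*}
\lim_{R\to\infty}\int_{1/R}^R
\left(2\int_0^\infty f_w(q)\cos(2\pi\sqrt x\,vq)\,dq\right)\\
\times\left(2\int_0^\infty f_w(p)\cos\left(\frac{2\pi\sqrt x\,p}{v}\right)dp\right)
v^{2z-1}\,dv.
\end{multline*}
By \eqref{cos} and \eqref{kint}, this is $k_{iw}(x)$. Replacing $x$ by
$\alpha x/\pi$ and $t$ by $\beta t/\pi$ gives the first identity of the theorem.
The second is the first with $(w,\alpha,\beta)$ replaced by $(iw,\beta,\alpha)$,
multiplied by $\beta e^{-w^2/2}$.
\end{proof}

\section{Concluding remarks}\label{cr}

\noindent\textbf{Remark 1.} Formula \eqref{square} gives a literal meaning to the
phrase ``higher level analogue''. By \eqref{theta2},
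\begin{equation*}
y\,\phi_w(yt)\,\phi_w\left(\frac yt\right)
=\frac1y\,\phi_{iw}\left(\frac ty\right)\phi_{iw}\left(\frac{1}{yt}\right)
\end{equation*}
for every $t>0$. In the strip $|\re z|<1$, Theorem \ref{main} is the Mellin
transform of this identity, which is simply the product of two copies of the
general theta transformation formula.

\medskip
\noindent\textbf{Remark 2.} We record the case $z=0$ explicitly. As $z\to0$, we
have $\Lambda(z)=-\frac1z+\frac12(\gamma-\log4\pi)+O(z)$, where $\gamma$ is
Euler's constant. By Kummer's transformation,
\begin{equation*}
\F{\tfrac{1-z}{2}}{u}=e^u\F{\tfrac z2}{-u}
=e^u\left(1-zu\,{}_2F_2\left(1,1;\tfrac32,2;-u\right)+O(z^2)\right).
\end{equation*}
With $d(n)=\sigma_0(n)$, it follows that
\begin{multline*}
\cF(0,iw,\alpha)=4\sqrt\alpha\,e^{-\frac{w^2}{4}}\sum_{n=1}^\infty
d(n)K_{0,iw}(2\pi n\alpha)\\
-\frac{e^{w^2/4}}{\sqrt\alpha}\left(\gamma-\log(4\pi\alpha)
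+\frac{w^2}{2}\,{}_2F_2\left(1,1;\tfrac32,2;-\tfrac{w^2}{4}\right)\right).
\end{multline*}
Corollary 1.6 in the arXiv version of \cite{dkm} keeps the second line only up to
order $w^2$. It should be read with the full expression above.

\end{document}
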